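\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Local First Integrals and Algebraic Leaves]{LOCAL MEROMORPHIC FIRST
INTEGRALS \\ AND ALGEBRAIC LEAVES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove a global form, on $\CP^n$ with $n\ge 3$, of the
theorem of Cerveau and Lins Neto, and we answer a question of Brunella.
\end{abstract}

\maketitle

Cerveau and Lins Neto \cite{CL1} proved that a germ of codimension one
holomorphic foliation which leaves invariant a real analytic hypersurface has a
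meromorphic first integral. Brunella \cite{Br2} then found a geometric proof.
On a projective space, one would like to know whether an invariant real
analytic hypersurface forces a {\it rational} first integral. On the plane it
does not, as we shall see in the last section. In higher dimension we prove the
following statement, in which no real structure is needed.

\begin{theorem}\label{main}
Let $\F$ be a codimension one holomorphic foliation on $\CP^n$, $n\ge 3$, and
let $L$ be a leaf. Suppose that $\F$ has a local meromorphic first integral at
every point of $\overline L$, and that at least one of the following conditions
holds:
\begin{enumerate}
\item[(a)] these local first integrals can be chosen with at most two multiple
fibers;
\item[(b)] $\F$ is transversely projective;
\item[(c)] $\F$ is a rational pull-back of a foliation on a surface.
\end{enumerate}
Then $L$ is algebraic.
\end{theorem}

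By a real analytic hypersurface we mean a closed real analytic set $M$ of real
codimension one, with arbitrary singularities. No global equation is assumed.
It is invariant if its smooth part of top dimension $M_{\rm reg}$ is tangent to
the foliation.

\begin{theorem}\label{global}
Let $M\subset\CP^n$, $n\ge 3$, be a real analytic hypersurface invariant by
$\F$. Suppose that {\rm (b)} or {\rm (c)} holds, or that {\rm (a)} holds along
$\overline{M_{\rm reg}}$, or that the local hypersurface branches of $M$ have
multiplicity at most $5$. Then $\F$ has a rational first integral $R$, and
$M_{\rm reg}\subset R^{-1}(\gamma)$ for a real algebraic curve
$\gamma\subset\CP^1$.
\end{theorem}

We expect that the extra conditions can be dropped from both theorems, but we
have not proved it. According to a well known conjecture \cite{CLLPT},
{\it every} foliation satisfies (b) or (c). This is known up to degree three
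\cite{CL2}.

For smooth $M$, Lins Neto \cite{Lin} showed that there is no example at all
when $n\ge 3$. For singular $M$, the algebraicity theorems of Lebl \cite{Leb}
and of Fern\'andez-P\'erez, Mol and Rosas \cite{FMR} take the existence of
algebraic leaves as a hypothesis. The closest result is the recent criterion of
Sc\'ardua \cite{Sca}. Among other things, it assumes that a local first integral
takes a single value on each generic global leaf of $M$. Here nothing of this
kind is assumed, and the main work is to exclude infinite monodromy.

We shall need a local result, which answers the question asked at the end of
\cite{Br2}. A first integral is called {\it primitive} if all the others are
functions of it.

\begin{theorem}\label{local}
Let $\F$ be a germ of foliation on $(\C^n,0)$, $n\ge 2$, with a primitive
meromorphic first integral $f$ which is indeterminate at $0$. The irreducible
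germs of real analytic hypersurfaces invariant by $\F$ are exactly the germs
$f^{-1}(\gamma)$, where $\gamma\subset\CP^1$ is an irreducible real algebraic
curve.
\end{theorem}

The proof of Theorem \ref{main} begins by finding in $\overline L$ a compact
curve of indeterminacy points. Along this curve we glue the local first
integrals into a transverse projective structure, an idea which comes from the
study of Kupka components \cite{Br1}. We then go through the classification of
transversely projective foliations by Loray, Pereira and Touzet \cite{LPT},
which rests on the work of Corlette and Simpson \cite{CS}, and we show that each
case is incompatible with a transcendental $L$.

\section{The field of local first integrals}

Let $\F$ be a codimension one foliation on a complex manifold. Denote by $K_p$
the field of meromorphic germs at $p$ which are constant along the leaves. We
say that $p$ is {\it integrable} if $K_p\ne\C$, and {\it dicritical} if some
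element of $K_p$ is indeterminate at $p$. Whenever we write $f=a/b$, the germs
$a,b$ are coprime. The fiber $f^{-1}(c)$ is the whole hypersurface $\{a=cb\}$,
or $\{b=0\}$ if $c=\infty$. It is {\it multiple} if this equation has a repeated
factor. Such a factor divides $b\,da-a\,db$, so there are finitely many multiple
fibers.

At an integrable point which is not dicritical there is a holomorphic germ $f$,
vanishing at $p$, such that $K_p$ consists of the meromorphic germs in the
variable $f$ \cite{MM}. In the dicritical case, primitive first integrals go back
to Cerveau and Mattei \cite{CM}. We give a proof because we need the bound, and
also the curve $D$ which appears in it.

\begin{lemma}\label{luroth}
Let $f=a/b\in K_p$ be indeterminate at $p$. Then
$$[K_p:\C(f)]\le\min(\ord_pa,\ord_pb),$$
and $K_p=\C(f_p)$ for some $f_p$. Every nonconstant element of $K_p$ is
indeterminate at $p$.
\end{lemma}

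\begin{proof}
Restrict $f$ to a generic plane through $p$, and remove its indeterminacy by
blow-ups. On some exceptional curve $D\simeq\CP^1$ the function $f$ is not
constant. Its degree on $D$ is at most the number of branches of a generic fiber
in the plane, hence at most $\min(\ord_pa,\ord_pb)$.

Take $g\in K_p$. Since $df\wedge dg=0$, the function $f$ is constant on each
polar hypersurface of $g$. Thus $g$ can be restricted to the plane and then, for
the same reason, to $D$. We get a homomorphism of fields $K_p\to\C(D)$, which is
necessarily injective. All the assertions follow, the second one by L\"uroth's
theorem.
\end{proof}

The generator $f_p$ is unique up to a M\"obius transformation. The last assertion
shows that the dicritical points near $p$ are precisely the points of
$\{a=b=0\}$.

\begin{lemma}\label{system}
Let $Z$ be a compact irreducible curve made of dicritical points. Then the fields
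$K_z$ form a local system over the complement $Z^\circ$ of a finite subset of
$Z$.
\end{lemma}

\begin{proof}
Fix $q\in Z$, a small ball $U$ around $q$ and a branch $Z_0\subset U$ of $Z$ at
$q$. The degrees $[K_z:\C(f_q)]$, $z\in Z_0$, are bounded. Choose $z$ where the
degree is maximal, and write $f_q=R(f_z)$ with $R$ rational.

The germ $f_z$ becomes a meromorphic function on a normal finite ramified
covering $\widetilde U\to U$, and it determines a point over $z$ where the
covering is unramified. Take an irreducible curve over $Z_0$ through that point.
The covering is unramified along this curve, outside a discrete set. Hence, for
$z'\in Z_0$ outside a discrete subset of $Z_0$, there is $g\in K_{z'}$ with
$R(g)=f_q$. By maximality, $g$ generates the field of first integrals at $z'$ and
at all nearby points of $Z_0$.
\end{proof}

We always take $Z^\circ$ smooth. If $z\in Z^\circ$ is close to a point
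$q\in Z\setminus Z^\circ$, we have a finite extension $K_q\subset K_z$, which may
be nontrivial.

\section{Real hypersurfaces at a dicritical point}

In this section $0\in\C^n$ is a dicritical point and $K_0=\C(f)$, $f=a/b$. We use
the complexification of \cite{Br2}. Set $h^*(y)=\overline{h(\bar y)}$ for a germ
$h$, and let $\F^*$ be the foliation defined by $f^*$. A hypersurface
$W=\{\rho=0\}$ of $(\C^n_x\times\C^n_y,0)$ is {\it invariant} if
$v\rho\in(\rho)$ for every holomorphic vector field $v$ tangent to $\F$ (in $x$)
or to $\F^*$ (in $y$). It is a {\it cylinder} if it has the form $H\times\C^n$ or
$\C^n\times H$.

\begin{proposition}\label{product}
Let $\rho$ be an irreducible germ such that $W=\{\rho=0\}$ is invariant and is
not a cylinder. Then, up to a unit,
$$\rho=P\big(a(x),b(x);a^*(y),b^*(y)\big),$$
where $P$ is an irreducible bihomogeneous polynomial, of positive degree in each
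pair of variables.
\end{proposition}

\begin{proof}
We first note that $\rho(0,y)\equiv 0$. Otherwise, after a linear change of $y$,
we may replace $\rho$ by a Weierstrass polynomial $Q$ in $y_n$. If $v$ is tangent
to $\F$, then $vQ$ is a multiple of $Q$ of smaller degree, so $vQ=0$. The Taylor
coefficients of $Q$ with respect to $y$ are therefore holomorphic first
integrals. They are constant by Lemma \ref{luroth}, and $W$ is a cylinder. In the
same way, $\rho(x,0)\equiv 0$.

Work on a product of small balls $U\times U$, with coordinates such that
$$\rho(x,0,\dots,0,y_n)=\delta(x)y_n^k+\cdots,\qquad\delta\not\equiv 0,\quad
k\ge 1.$$
Apply the formal Weierstrass theorem in $A[[y]]$, where
$A={\mathcal O}(U)[1/\delta]$. We get a polynomial $Q$, and again $vQ=0$. So the
Taylor coefficients of $Q$ belong to $K_0=\C(f)$. If $\delta(x)\ne 0$, then
$Q(x,\cdot)$ is the Weierstrass polynomial of $\rho(x,\cdot)$. Hence:

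\smallskip\noindent
$(*)$ for $x$ outside $\{\delta=0\}\cup\{a=b=0\}$, the germ at $0$ of
$W_x=\{y:\rho(x,y)=0\}$ is a hypersurface which depends only on the value $f(x)$.
\smallskip

The same holds with the two factors exchanged.

Let $\Phi_c$ be the union of those components of $f^{-1}(c)\subset U$ which pass
through $0$, and define $\Phi^*_{c'}$ likewise. Call $c$ good if its fiber is not
multiple and no component of $\Phi_c$ lies in $\{\delta=0\}$, and similarly for
$c'$. Only finitely many values are not good. Let $x$ be as in $(*)$, with
$c=f(x)$ good. Being invariant by $\F^*$, the hypersurface $W_x$ contains a
component $H$ of some $\Phi^*_{c'}$. As $x$ varies, infinitely many $c'$ occur,
for otherwise $W$ would contain some $U\times H$. By $(*)$ we have
$\Phi_c\times H\subset W$. If $c'$ is good, the symmetric form of $(*)$ then
gives $\Phi_c\times\Phi^*_{c'}\subset W$. Thus the set
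$$E=\{(c,c')\in\CP^1\times\CP^1:\ \rho\in(a-cb,\ a^*-c'b^*)\}$$
is infinite.

By Krull's theorem, $E$ is the intersection of the decreasing sequence of
constructible sets defined by the same condition modulo the powers of the maximal
ideal. Their Zariski closures stabilize, and have positive dimension. Hence there
is an irreducible curve $\{P=0\}$ all of whose points, except countably many,
belong to $E$. Set $\widetilde P=P(a,b;a^*,b^*)$. The germs $\rho$ and
$\widetilde P$ have infinitely many codimension two germs
$\Phi_c\times\Phi^*_{c'}$ of common zeros, so $\rho$ divides $\widetilde P$. Since
$W$ is not a cylinder, both degrees of $P$ are positive. Moreover $(f,f^*)$ is
not constant on $W$, so $\{P=0\}$ is the only irreducible curve containing its
image.

Now let $\rho'$ be any irreducible factor of $\widetilde P$. Its zero set is
invariant and is not a cylinder, so all the above applies to it, with the same
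curve. Therefore $\rho$ and $\rho'$ vanish on infinitely many common products
$\Phi_c\times\Phi^*_{c'}$, and they agree up to a unit. Finally $\widetilde P$ is
reduced, because $(f,f^*)$ is a submersion at a generic point of $W$.
\end{proof}

Theorem \ref{local} follows at once. If $M=\{\rho(x,\bar x)=0\}$ is irreducible
and invariant, its complexification $W$ is irreducible. It is invariant, because
$v\rho$ vanishes on $M_{\rm reg}$, which is a uniqueness set in $W$. It is
symmetric under $(x,y)\mapsto(\bar y,\bar x)$, so it is not a cylinder. The curve
$\{P=0\}$ has the same symmetry. If $\gamma$ is its set of real points, then
$M=f^{-1}(\gamma)$. Conversely, let $P$ be the equation of an irreducible real
algebraic curve. The Proposition, applied to any factor of $\widetilde P$, shows
that $\widetilde P$ is irreducible.

\begin{remark}\label{five}
{\rm The formula for $\rho$ shows that the multiplicity of $M$ at $0$ is at least
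$2\min(\ord_0a,\ord_0b)$. If this multiplicity is at most $5$, then Lemma
\ref{luroth} gives $[K_z:K_0]\le 2$ for all dicritical $z$ near $0$.}
\end{remark}

\section{The closure of a leaf}

In this section and in the next one, $\F$ is a foliation on $\CP^n$, $n\ge 3$, and
$\Lambda=\overline L$ is the closure of a leaf. We suppose that {\it every point
of $\Lambda$ is integrable}.

We shall use twice the theorem of Fujita and Takeuchi \cite{Fuj} \cite{Tak}: a
locally pseudoconvex unramified domain over $\CP^n$ is either Stein or equal to
$\CP^n$. The first use is as in \cite{Lin}.

\begin{lemma}\label{closure}
The set $\Lambda$ meets every algebraic curve. Its dicritical points form a
nonempty algebraic set $I$, of pure codimension two.
\end{lemma}

\begin{proof}
Let $f=a/b$ be a first integral on a ball $U$. Then $\Lambda\cap U$ is a union of
irreducible components of fibers of $f$. Indeed, each point of $L\cap U$ lies on
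such a component contained in $\Lambda$. These components have locally bounded
volume, and we may pass to the limit by Bishop's theorem. It follows that
$U\setminus\Lambda$ is pseudoconvex. So the components of
$\CP^n\setminus\Lambda$ are Stein, and they contain no compact curve.

A component of a fiber meets $\{a=b=0\}$ along a set of pure codimension two,
that is, along a union of components of $\{a=b=0\}$. Hence $I$ is analytic of
pure codimension two, and therefore algebraic.

Suppose that $I$ is empty. If $d$ is the degree of $\F$, the formula of Baum and
Bott reads
$$(d+2)^2=\sum_S {\rm BB}(\F,S)\deg S.$$
The sum is over the codimension two components $S$ of ${\rm Sing}(\F)$, and the
index is computed on a plane transverse to $S$ at a generic point \cite{BP}. Each
$S$ meets $\Lambda$, so this index is the one of a plane germ with a holomorphic
first integral $\prod f_i^{k_i}$. Such an index is nonpositive. To see it, replace
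$f_i$ by $f_i-\varepsilon_i$, with generic small $\varepsilon_i$, in the form
$(\prod f_i)\sum k_i\,df_i/f_i$. The singular point splits into nodes, of index
$-(k_i-k_j)^2/k_ik_j$, and points where the form is closed up to a unit, of index
$0$. The sum of the indices is continuous in $\varepsilon$. This contradicts
$(d+2)^2>0$.
\end{proof}

(In dimension two, dicritical points are obtained from index formulae in
\cite{BFN}.) Since $n\ge 3$, every point of $I$ lies on an irreducible algebraic
curve $Z\subset I$.

\begin{lemma}\label{extension}
A meromorphic germ which has a single valued continuation along the normalization
of an algebraic curve of $\CP^n$ is rational.
\end{lemma}

\begin{proof}
Its domain of existence is locally pseudoconvex, by Levi's theorem, and contains
a compact curve. So this domain is $\CP^n$.
\end{proof}

For $Z\subset I$ and $z\in Z^\circ$, this gives a criterion. Suppose that a
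nonconstant $h\in K_z$ is fixed by the monodromy of the local system, and that its
continuation belongs to $K_q$ near each $q\in Z\setminus Z^\circ$, on each branch.
Then $h$ is a rational first integral.

Fix a rational vector field $v$ not tangent to $\F$, and set
$${\mathcal S}(g)=\frac{v^3g}{vg}-\frac32\Big(\frac{v^2g}{vg}\Big)^2 .$$
If $f,g$ are two local first integrals and $\{g,f\}$ is the usual Schwarzian
derivative of $g$ with respect to $f$, then
\begin{equation}\label{chain}
{\mathcal S}(g)={\mathcal S}(f)+\{g,f\}\,(vf)^2 .
\end{equation}
The foliation is {\it transversely projective} if ${\mathcal S}(g)$ is rational
for some nonconstant local first integral $g$. This is equivalent to the
definition by a flat rational $sl_2$-connection used in \cite{LPT}, and so it does
not depend on $v$. Indeed, let $\omega$ be the rational form defining $\F$ with
$\omega(v)=1$. Then $\psi=(vg)^{-1/2}$ and $\psi=g(vg)^{-1/2}$ both satisfy
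$d\psi=(v\psi)\omega-\frac12\psi\,{\mathcal L}_v\omega$ and
$v^2\psi=-\frac12{\mathcal S}(g)\psi$, which is such a connection for the vector
$(\psi,v\psi)$.

\begin{proposition}\label{galois}
Suppose that, on some curve $Z\subset I$, the finitely many extensions
$K_q\subset K_z$, $q\in Z\setminus Z^\circ$, are all Galois. Then $\F$ is
transversely projective. This is the case under condition {\rm (a)}.
\end{proposition}

\begin{proof}
The germs ${\mathcal S}(f_z)$ do not depend on the choice of generators, so they
glue along $Z^\circ$. Let $z$ be close to $q\in Z\setminus Z^\circ$. The Galois
group acts on $f_z$ by M\"obius transformations, so it fixes
$\{f_z,f_q\}\in K_z$. This element thus lies in $K_q$, and ${\mathcal S}(f_z)$ is
meromorphic at $q$ by (\ref{chain}). It is rational by Lemma \ref{extension}.

Now let $f\in K_q$ have at most two multiple fibers, and write $f=R(f_z)$. Each
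critical value of $R$ gives a multiple fiber of $f$. Hence $R$ is a power map, up
to M\"obius transformations. So $K_z$ is Galois over $\C(f)$, and also over $K_q$.
\end{proof}

\section{Transversely projective foliations}

Let us state the part of \cite[Theorem D]{LPT} that we need. A transversely
projective foliation on $\CP^n$ falls into one of three cases.
\begin{enumerate}
\item[(1)] It is defined by a closed $1$-form with algebraic coefficients.
\item[(2)] It is the pull-back of a Riccati foliation on a ruled surface by a
dominant rational map.
\item[(3)] It is a rational pull-back of a tautological Riccati foliation over a
polydisk Shimura orbifold $\D^r/\Gamma$.
\end{enumerate}
In case (3), $\Gamma\subset{\rm Aut}(\D)^r$ is a finitely generated discrete group
with quasiprojective quotient. It acts faithfully on each factor, and also on
$\CP^1$ by M\"obius transformations. Outside a hypersurface $\Delta\subset\CP^n$
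there is a multivalued holomorphic map $(u,g)$ to $\D^r\times\CP^1$, with
monodromy in $\Gamma$, which induces a rational map to the quotient. The component
$g$ is a first integral, and ${\mathcal S}(g)$ is rational.

In the three propositions below we add to our standing hypothesis that {\it $L$ is
not algebraic}. In particular $\F$ has no rational first integral, and no
algebraic one either.

We shall use the following standard facts. Consider a representation of the
fundamental group of a Zariski open subset of a normal projective variety. At each
point of the variety it has a local monodromy group. Up to conjugacy, this group is
constant along the strata of a Whitney stratification, and it contains the local
groups of nearby points. So the set where it is infinite is algebraic, and so is the
set where it is nontrivial. If the latter set is empty, the representation factors
through the fundamental group of the whole variety.

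\begin{proposition}\label{closed}
Case {\rm (1)} does not occur.
\end{proposition}

\begin{proof}
Let $\eta$ be the closed form. Its quotient by any conjugate is an algebraic first
integral, hence a constant. So $\eta$ is a rational form on a normal cyclic
covering $Y\to\CP^n$, of some degree $k$, and $\eta^k$ is a rational symmetric
differential on $\CP^n$. For $p\in\Lambda$ and nonconstant $f\in K_p$ we have
$\eta^k/df^k\in K_p$.

\smallskip
{\it Step 1: for $Z\subset I$ and $z\in Z^\circ$, we have $\eta=dh$ or
$\eta=c\,dh/h$, with $c\in\C^*$ and $h$ in the algebraic closure $\overline K$ of
$K_z$.}

We use generalized Jacobians, in the manner of \cite{HI}. The form $\eta$ is a
rational form on an algebraic curve $C$ which covers the line with coordinate
$f_z$. By Rosenlicht's theorem \cite[Ch.~V]{Ser}, $\eta=j^*\eta_0$, where $j$ is a
rational map from $C$ to a commutative algebraic group $J$ and $\eta_0$ is an
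invariant form. After passing to a quotient of $J$, we may assume that $\eta_0$
vanishes on no algebraic subgroup of positive dimension. Then it vanishes on no
irreducible curve, because it would vanish on the subgroup generated by the
differences of points of that curve.

Let $G$ be the group of $\C$-automorphisms of $\overline K$ which fix $\eta^k$, and
let $G_0$ be the normal subgroup of finite index which fixes $\eta$. View $j$ as a
point of $J(\overline K)$. For $\sigma\in G_0$, the map $\sigma(j)-j$ pulls
$\eta_0$ back to zero. So it is a constant, and the translation by this constant
preserves the curve $\overline{j(C)}$.

Suppose that this curve has a finite stabilizer. Then $G_0$ fixes a nonconstant
element of $\overline K$, and hence so does $G$. But $G$ contains the Galois group
over $K_z$, the Galois groups over all the transported subfields $K_q\subset K_z$,
and lifts of the monodromy of the local system. Lemma \ref{extension} gives a
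rational first integral, a contradiction. Therefore $\overline{j(C)}$ is a
translate of a one-dimensional subgroup. It remains to exclude that this subgroup
is an elliptic curve.

In that case let $w$ be a primitive of $\eta$. As a multivalued function of $f_z$,
it has a monodromy group $\Gamma_z\subset{\rm Aff}(\C)$ which is discrete and
cocompact. This group contains a nontrivial rotation, because $\CP^1$ has no
nonconstant map to a torus. The centres of its rotations span an affine plane $V$
over $\Q$, whose direction is the rational span of the translation lattice. As a
function of a transported $f_q$, the primitive $w$ has a monodromy group
$\Gamma_q$ which contains $\Gamma_z$ with finite index. It has the same plane $V$.
Finally, each monodromy transformation of the local system acts on $w$ by an affine
map which normalizes $\Gamma_z$.

Choose one group $\Gamma_q$ for each puncture of $Z^\circ$, and one affine map for
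each generator of $\pi_1(Z^\circ)$. Together with $\Gamma_z$, they generate a
finitely generated group $\Gamma'$ which preserves $V$ and whose linear parts are
$k$-th roots of unity. Its translations therefore form a lattice, and
$\C/\Gamma'\simeq\CP^1$. The class of $w$ in this quotient is a rational first
integral, by Lemma \ref{extension}. This contradiction completes Step 1.

\smallskip
{\it Step 2: the periods of $\eta$.}

By Step 1, every point of $I$ lies on a polar hypersurface of $\eta$. Near such a
point, either all the poles are without residue (additive type) or they are all
simple (multiplicative type). Every polar hypersurface meets every curve of $I$.
So the type is the same for all the poles and at all the points of $I$.

Let $y\in Y$ lie over $p\in\Lambda$. If $p$ is dicritical, a primitive of $\eta$ is
$h$ or $c\log h$, with $h$ finitely valued. If $p$ is not dicritical, a primitive
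is the sum of $c\log f$ and a finitely valued function, where $f$ is a primitive
holomorphic first integral. Thus, in the additive type, there are no local periods
at $y$. In the multiplicative type, the local periods at $y$ are rational multiples
of $2\pi i$ times the residue of any polar hypersurface through $y$, and they
vanish if there is no such hypersurface.

The polar set in $Y$ supports an ample divisor. So any two of its components are
joined by a chain of components whose consecutive intersections have codimension
two in $Y$. These intersections contain curves, hence points over $\Lambda$. In the
multiplicative type, all the residues therefore lie in a single line $c\Q$. Set
$T=2\pi ic\Q$ in this case, and $T=0$ in the additive one.

Consider the periods of $\eta$ modulo $T$. The set where this representation has
nontrivial local monodromy is algebraic and has no point over $\Lambda$, so it is
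finite. Let $\Pi$ be a generic plane and $Y_\Pi\subset Y$ its preimage. The
representation, restricted over $\Pi$, factors through $H_1(Y_\Pi,{\mathbb Z})$. Now
$Y_\Pi$ is a normal cyclic covering of a plane, so the direct image of its
structure sheaf is a sum of line bundles. Hence $H^1(Y_\Pi,{\mathcal O})=0$, and
$H_1(Y_\Pi,{\mathbb Z})$ is finite. Since $\C/T$ has no torsion, the representation
is trivial over $\Pi$. By the Zariski-Lefschetz theorem it is trivial.

Hence $\int\eta$, or $\exp(Nc^{-1}\int\eta)$ for some integer $N>0$, is single
valued on $Y$. It is meromorphic, because in the second case the poles are simple.
This is an algebraic first integral, a contradiction.
\end{proof}

For case (3) we need a known uniqueness property, of which we recall a proof.

\begin{lemma}\label{unique}
Let $C$ be a smooth affine curve. Two holomorphic maps $u_1,u_2$ from its universal
covering to $\D$, equivariant for the same nontrivial representation in
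${\rm Aut}(\D)$, are equal.
\end{lemma}

\begin{proof}
The function
$$\psi=\log\frac{|1-u_1\bar u_2|^2}{(1-|u_1|^2)(1-|u_2|^2)}\ \ge 0$$
is well defined on $C$. In a local coordinate $t$, set $A_i=|u_i'|/(1-|u_i|^2)$.
Then
$$\psi_{t\bar t}\ge A_1^2+A_2^2-2e^{-\psi}A_1A_2\ge(1-e^{-\psi})(A_1^2+A_2^2).$$
By the Schwarz lemma, $\psi=O(\log|\log|t||)$ at the punctures. Being subharmonic,
it is then constant. So either $u_1=u_2$, or both maps are constant. In the second
case they are fixed by a nontrivial automorphism of $\D$, and again $u_1=u_2$.
\end{proof}

\begin{proposition}\label{shimura}
Case {\rm (3)} does not occur.
\end{proposition}

\begin{proof}
The map $u$ is not constant, since otherwise $g$ would give a rational first
integral. Let $B\subset\CP^n$ be the algebraic set where the local monodromy is
infinite.

We claim that $B$ meets $\Lambda$. If not, $B$ is finite and a generic plane $\Pi$
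avoids it. Take a torsion free normal subgroup $\Gamma_1\subset\Gamma$ of finite
index, and let $Y\to\Pi$ be the corresponding normal Galois covering. All local
monodromy groups on $Y$ are trivial. By Riemann's extension theorem and the maximum
principle, $u$ defines a nonconstant holomorphic map $Y\to\D^r/\Gamma_1$. Choose a
factor on which $u$ is not constant, and let $\xi\in H^2(Y,{\mathbb R})$ be the
pull-back of the class of its Poincar\'e form. This class is invariant by the Galois
group, so it is a multiple of the class of the preimage of a line. But $\xi$ has
positive degree and $\xi^2=0$, which is absurd.

Next, $B$ meets $I$. Indeed, let $p\in B\cap\Lambda$ be nondicritical, with primitive
holomorphic first integral $f$. By (\ref{chain}) we have $\{g,f\}\in K_p$. So $g$ is a
multivalued function of $f$ on a punctured disk, with monodromy of infinite order.
Then $B$ contains $\{f=0\}$. It thus contains an algebraic hypersurface, and this
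meets $I$. Let $Z\subset I$ be a curve which meets $B$.

Take $q\in Z$ and write $f=f_q$. Again $\{g,f\}\in K_q=\C(f)$. So near $q$ we have
$g=G\circ f$, where $G$ is a multivalued function on the complement of a nonempty
finite set $\Sigma\subset\CP^1$. Let $\Gamma_q$ be the monodromy group of $G$. Let $U$
be a small ball around $q$, and let $D$ be the curve from the proof of Lemma
\ref{luroth}. We claim that
$$f_*:\pi_1(U\setminus f^{-1}(\Sigma))\to\pi_1(\CP^1\setminus\Sigma)$$
is surjective. Indeed, $f$ lifts to the covering $C$ associated to the image. The lift
extends to $D\setminus f^{-1}(\Sigma)$, so the covering is finite. Rational functions
on $C$ then give elements of $K_q=\C(f)$, so the covering is trivial.

Hence $\Gamma_q$ is the local monodromy group at $q$, and in particular
$\Gamma_q\subset\Gamma$. For $z\in Z$ near $q$, the group $\Gamma_z$ has finite index in
$\Gamma_q$. So these groups are infinite at every point of $Z$.

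Near a generic point of $D$, in the blown-up plane, the monodromy is trivial. So $u$
extends holomorphically there, with values in $\D^r$. We obtain a multivalued map from
a Zariski open subset of $D$ to $\D^r$, with the monodromy of $G\circ f$. Lift it to a
Galois closure of $f:D\to\CP^1$, and apply Lemma \ref{unique} to each factor. We find
that it descends: after enlarging $\Sigma$, there is a unique multivalued holomorphic
map $\CP^1\setminus\Sigma\to\D^r$ with the same monodromy as $G$. Call
$$\theta_q:\CP^1\setminus\Sigma\to\D^r/\Gamma$$
the induced map. It does not depend on the branch of $g$. It is rational, because
$\theta_q\circ f$ is rational on $D$. It is not constant, because the infinite discrete
group $\Gamma_q$ has no fixed point in $\D^r$.

By uniqueness, $\theta_q\circ f_q=\theta_z\circ f_z$ near any point $z\in Z$ close to
$q$. Compose these maps with a generic rational function on $\D^r/\Gamma$. We get a
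nonconstant first integral which is single valued along $Z$, hence rational by Lemma
\ref{extension}. This is a contradiction.
\end{proof}

\begin{proposition}\label{surface}
The foliation $\F$ is not a rational pull-back of a foliation on a surface.
\end{proposition}

\begin{proof}
Suppose that $\F=\varphi^*\G$, with $\varphi:\CP^n\dashrightarrow S$ dominant. Let
$\beta$ be the pull-back of a nonconstant rational function on $S$, and let $B$ be its
indeterminacy set. Choose a projective modification $\pi:X\to\CP^n$, with $X$ smooth,
such that $\varphi\circ\pi$ is holomorphic. In a generic $\CP^3\subset\CP^n$, a generic
fiber of $\varphi$ is a curve on which $\beta$ is constant. This curve meets the other
level hypersurfaces of $\beta$, necessarily in $B$. Hence $\pi^{-1}(B\cap\CP^3)$ contains
an irreducible surface $E$ which dominates $S$. Its image $Z=\pi(E)\subset B$ is a point
or a curve. Let $\G_E$ be the pull-back of $\G$ to $E$.

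The generic fibers of the Stein factorization of $\varphi\circ\pi$ are irreducible, they
are tangent to the foliation, and they meet $E$. Since $L$ is Zariski dense, it has a
plaque through which such fibers pass. These fibers are sent by $\pi$ into $\Lambda$, and
they cut on $E$ a germ $\ell$ of a leaf of $\G_E$. Thus $\pi(\ell)\subset\Lambda$. The germ
$\ell$ is not algebraic, because $L$ is not.

A local first integral at a point of $Z\cap\Lambda$ restricts to a nonconstant first
integral of $\G_E$, on a neighbourhood of the corresponding fiber of $E\to Z$. So $Z$ is
not a point, or else $\ell$ would be algebraic. For the same reason, $\ell$ does not lie in
a fiber, and the generic fibers are not leaves of $\G_E$. The first fact shows that
$\Lambda$ contains an open piece of $Z$. The second one shows that this piece is made of
dicritical points. Hence $Z\subset I$.

Over $Z^\circ$, the generators $f_z$ give first integrals of $\G_E$ which are related by
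M\"obius transformations. Their common Schwarzian derivative, along a rational vector
field on $E$, is meromorphic there. Near the remaining fibers it is algebraic over the
field of meromorphic functions, because $f_z$ is algebraic over $\C(f_q)$. So it is
rational, and $\G_E$ is transversely projective.

This structure is unique. Indeed, suppose that two first integrals $g_1,g_2$ of $\G$ have
algebraic Schwarzian derivatives and are not related by a M\"obius transformation. Then
$\{g_1,g_2\}^{1/2}dg_2$ is a closed algebraic form defining $\G$, against Proposition
\ref{closed}. In particular, the structures given by the different sheets of $E\to S$
agree. So $\G$ and $\F$ are transversely projective.

By Propositions \ref{closed} and \ref{shimura}, we are in case (2). We may therefore start
again, with $\G$ a Riccati foliation and $\beta$ a function on the base of the ruling. Let
$y$ be the pull-back of a rational coordinate along the ruling. Then $\F$ has a first
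integral
$$g=\frac{A_{11}(\beta)y+A_{12}(\beta)}{A_{21}(\beta)y+A_{22}(\beta)},$$
where the $A_{ij}$ are multivalued functions of one variable, and ${\mathcal S}(g)$ is
rational. Take a generic $z\in Z^\circ$. By uniqueness, $g$ is a M\"obius transform of $f_z$
on $E$. The same holds on nearby open subsets of $X$, since $E$ is generically transverse
to the foliation. So a branch of $g$ is meromorphic at $z$.

Let $v$ be a rational vector field with $v\beta=0$ and $vy=1$. A M\"obius transformation is
determined by its $2$-jet, so the ratios of the $A_{ij}(\beta)$ are rational expressions in
$y,g,vg,v^2g$. They are therefore meromorphic at $z$. They are first integrals of the
foliation $d\beta=0$, and $\beta$ is indeterminate at $z$. By Lemma \ref{luroth} they are
algebraic over $\C(\beta)$. Hence $g$ is algebraic, a contradiction.
\end{proof}

Let us finish the proof of Theorem \ref{main}. Suppose that $L$ is not algebraic.
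Proposition \ref{surface} excludes (c). The three propositions together exclude (b). Then
Proposition \ref{galois} excludes (a).

As for Theorem \ref{global}, analytic continuation in flow boxes shows that
$\overline{M_{\rm reg}}$ is saturated. Its points are integrable by \cite{CL1}. If the
multiplicities are at most $5$, then Remark \ref{five} and Proposition \ref{galois} give
(b). So in every case all the leaves in $\overline{M_{\rm reg}}$ are algebraic. There are
infinitely many of them, and the theorem of Darboux and Jouanolou \cite{Jou} provides a
rational first integral $R$.

At a dicritical point $q\in\overline{M_{\rm reg}}$ we have $R\in\C(f_q)$. So, by Theorem
\ref{local}, $R$ sends the part of $\overline{M_{\rm reg}}$ near $q$ into a real algebraic
curve. Finitely many such neighbourhoods cover the dicritical points, and by Lemma
\ref{closure} each leaf in $\overline{M_{\rm reg}}$ enters one of them. The union of the
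corresponding curves is the required $\gamma$.

\section{An example in the plane}

We show that Theorems \ref{main} and \ref{global} fail for $n=2$. The foliation is a
classical one, due to Halphen (see \cite{Gui}), and the hypersurface comes from the flat
circle bundle of a Fuchsian group. What has to be checked is its analyticity in the plane.

Let $\Gamma\subset{\rm Aut}(\D)$ be a cocompact triangle group. Let $t:\D\to\CP^1$ be the
quotient map, with branch values $e_1,e_2,e_3\in\C$, and set $p(t)=\prod(t-e_i)$. On
$\D\times\CP^1$, with coordinates $(z,w)$, consider
$$y=\frac{p(t)}{t'(z)}\,\frac{\partial}{\partial z}
\log\Big(t'(z)\,(z-w)^2\,p(t)^{-2/3}\Big).$$
This function is invariant by the diagonal action of $\Gamma$. The map $[1:t:y]$ identifies
the quotient of $\{t\ne e_1,e_2,e_3,\ w\ne z\}$ with the complement in $\CP^2$ of three lines
through $o=[0:0:1]$. On this complement, let $\F$ be given by $dw=0$ and $M$ by $|w|=1$.

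Near one of the three lines, put the corresponding elliptic point, of order $m$, at $z=0$.
Set $\tau=z^m$ and $s=z/(z-w)$. A direct computation gives $y=\lambda(\tau)s+\mu(\tau)$, with
$\lambda,\mu$ holomorphic and $\lambda(0)\ne 0$. So $(\tau,s)$ are coordinates along the line,
away from $o$, and
$$w^m=\tau\,(s-1)^m/s^m .$$
Hence $\F$ extends to $\CP^2$. The closure of $M$ avoids $o$, and near the line it has the
equation
$$|\tau|^2|s-1|^{2m}=|s|^{2m}.$$
It is therefore a compact real analytic hypersurface, with exactly three singular points,
each of multiplicity two. The foliation is of Riccati type, and it satisfies (a). But
$\Gamma$ acts minimally on the circle, so every leaf in $M$ is dense in $M$.

\begin{remark}
{\rm Take the cone in $\CP^3$ over this example. The hypersurface is real analytic, and the
foliation is integrable along it, everywhere except at the vertex. Thus in Theorems
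\ref{main} and \ref{global} one cannot allow even a single exceptional point.}
\end{remark}

We end with the question that remains open. Can conditions (a), (b) and (c) be removed from
Theorem \ref{main}? By Proposition \ref{galois}, in a counterexample every curve of $I$ would
contain a point $q$ with a non-Galois extension $K_q\subset K_z$. Near such a point the
projective structure given by $f_z$ is multivalued. It branches along leaves through $q$
which we do not know to be algebraic, and Lemma \ref{extension} no longer applies. It would be
enough to show that this structure is nevertheless algebraic.

\end{document}
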